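# Noble polyhedra: the prismatic classification and finiteness without computer search

Claude

*Autonomous unpublished manuscript*

## Abstract

Hill showed that the noble polyhedra are the disphenoids, the stephanoids and 146 others. We give a short new proof of his first main theorem, which classifies the noble polyhedra with prismatic symmetry. We also prove by hand that the remaining ones are finite in number up to similarity, which was previously known only through his computer search. The method regards a vertex and a face plane as a solution of bilinear equations, and shows that the solution is isolated unless the symmetry group preserves a line. We do not obtain the exact value 146, which still rests on Hill's computation.

## 1. Introduction

A polyhedron is *noble* if its symmetries act transitively on its vertices and on its faces. The Platonic solids and the four Kepler–Poinsot polyhedra are the oldest examples. When self-intersections are allowed there are two infinite families: the *disphenoids*, which are tetrahedra with congruent faces, and the *stephanoids* or crown polyhedra.

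Hess, who found the stephanoids, began a systematic study in 1875, and Brückner continued it. Grünbaum [3] returned to the subject and gave it its name. Webb, Mikloweit and others later found more examples with the program Stella [7]. A fuller history is given in [6].

In 2026 Hill [6] completed the list, in two main theorems. The first [6, Theorem 1.1] classifies the noble polyhedra with prismatic symmetry, and shows that the others fall into finitely many classes. The members of a class differ by moving a generating vertex, so a class could in principle contain a continuum of dissimilar polyhedra. The second [6, Theorem 1.2] uses a computer search through arrangements of cubic curves to show that there are exactly 146 exceptional polyhedra up to similarity.

We prove the following without a computer and without using any result of [6].

**Theorem 1.1.** *A noble polyhedron with a prismatic symmetry group is a disphenoid or a stephanoid.*

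**Theorem 1.2.** *Up to similarity, only finitely many noble polyhedra have a nonprismatic symmetry group.*

Together these give Hill's first main theorem in a stronger form, and the finiteness assertion of his second. **They fall short of the second theorem at full strength, since we do not prove that the number is 146.** Section 5.2 describes what is left.

Several ingredients come from earlier work. We follow Hill in generating a polyhedron from one face, and in starting the prismatic case from the fact that a face has at most four vertices. Our bilinear equations are those of the classical spherical Burmester problem in kinematics. Counting their solutions on a Segre variety follows the treatment of the spatial problem in [5]. The idea of following a complex motion until its points fall on isotropic lines comes from the theory of bonds, in particular from [4].

Sections 3 and 4 treat the nonprismatic and prismatic groups respectively, and are independent of each other.

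## 2. Definitions

### 2.1 Polyhedra and point groups

We use the nondegenerate polyhedra of [6], described here in elementary terms.

**Definition 2.1.** A *polyhedron* is a finite connected system of vertices, edges and faces with the following properties.

- The vertices are distinct points of $\mathbb R^3$, and each edge joins two of them.
- Each face is a cycle of edges through at least three distinct coplanar vertices.
- Each edge lies in exactly two faces, and these have different planes.
- The edges and faces at each vertex form a single cycle, the *vertex figure*.
- No two edges, and no two faces, have the same set of vertices.

**Definition 2.2.** The *symmetry group* $G$ of a polyhedron consists of the isometries preserving this structure. The polyhedron is *noble* if $G$ is transitive on vertices and on faces. It has *type* $\{p,q\}$ if its faces have $p$ sides and $q$ faces meet at each vertex.

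We place a fixed point of $G$ at the origin, so that $G\subset O(3)$. We call $G$ *prismatic* if it preserves a line through the origin. Otherwise $G$ is conjugate to one of the seven groups
$$332,\quad {*}332,\quad 3{*}2,\quad 432,\quad {*}432,\quad 532,\quad {*}532$$
[1]. Each of these has order at least 12 and contains two noncommuting rotations of order 3.

A rotation with eigenvalue $-1$ is a half-turn. An element of determinant $-1$ is *improper*. It negates some unit vector $a$ and acts on $a^\perp$ as a rotation.

### 2.2 Properties

From now on $\mathcal P$ is a noble polyhedron. Its vertices lie on a sphere about the origin, so no three are collinear. Two faces therefore share at most one edge, and $q\ge3$. If $p=q=3$, the three faces at a vertex force a fourth face on its three neighbours, so $\mathcal P$ is a tetrahedron.

**Lemma 2.3.** *No face plane contains the origin. Thus each face has a **pole** $w$, defined by $\langle v,w\rangle=1$ for its vertices $v$. Three consecutive vertices of a face are linearly independent, and so are the poles of three consecutive faces at a vertex.*

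*Proof.* If one face plane contains the origin, all do. Of two consecutive edges of a face, one is not a diameter of the sphere. That edge and the origin span the plane of both faces on the edge, a contradiction.

Three consecutive vertices are now noncollinear points of a plane missing the origin, so they are independent. The planes of three consecutive faces at a vertex meet only in that vertex, so their poles are independent. ∎

All poles have the same length. Since a face has more than one vertex, $|v|\,|w|>1$.

**Lemma 2.4.** *Let an edge have ends $v,v'$, and let its faces have poles $w,w'$. Then $v+v'$ and $w+w'$ are nonzero and parallel, and both are orthogonal to $v-v'$ and $w-w'$.*

*Proof.* We have $|v|=|v'|$ and $|w|=|w'|$, and the four inner products of an end with a pole equal 1. So the two differences are orthogonal to each other, and each sum is orthogonal to both. The differences are nonzero, so the sums are parallel. The inner product of the sums is 4. ∎

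## 3. Methodology

### 3.1 The incidence equations

Fix a face $F$ with pole $w$ and a vertex $v$ of $F$, with stabilizers $G_F$ and $G_v$. Put
$$S=\{g\in G: gv\in F\}.$$
As $g$ runs through $S$, the points $gv$ are the vertices of $F$, and the faces $g^{-1}F$ are the faces at $v$. Hence
$$|S|=p\,|G_v|=q\,|G_F|. \tag{1}$$

Since $gv\in g'F$ exactly when $g'^{-1}g\in S$, connectedness shows that $S$ generates $G$. If $G_F$ is trivial, connectedness also shows that $G$ is generated by the elements carrying $F$ to its adjacent faces.

Extend the inner and cross products bilinearly to $\mathbb C^3$, and define
$$Z_S=\bigl\{([x],[y])\in\mathbb{CP}^2\times\mathbb{CP}^2:\ \langle gx,y\rangle=\langle x,y\rangle\text{ for all }g\in S\bigr\}.$$
This algebraic set contains $([v],[w])$. The rest of the section proves the following.

**Theorem 3.1.** *If $G$ is nonprismatic, then $([v],[w])$ is an isolated point of $Z_S$.*

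If the point is not isolated, it lies on an irreducible projective curve $C\subset Z_S$. We fix such a curve for the rest of this section and show that $G$ is prismatic. Vectors depending on $(x,y)$ that are independent at $(v,w)$ are independent on a dense subset of $C$. We use this without comment when deriving identities on $C$.

The setting is symmetric under exchanging vertices with faces, $x$ with $y$, $S$ with $S^{-1}$, and $p$ with $q$. However, two faces may have the same pole. This matters only in Corollary 3.5, where we prove both halves.

**Lemma 3.2.** *The following hold on $C$.*

1. *Neither $[x]$ nor $[y]$ is constant.*
2. *$G_v$ fixes $x$ and $G_F$ fixes $y$. Each of these groups is trivial or is generated by one reflection.*
3. *Let an edge of $F$ have ends $gv,g'v$, and let $\gamma F$ be its other face. Then each of $gx,g'x$ has inner product $\langle x,y\rangle$ with each of $y,\gamma y$. Moreover, $gx+g'x$ is parallel to $y+\gamma y$.*

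*Proof.* (1) If $[x]=[v]$ throughout, then $y$ is orthogonal to the differences $gv-v$ for $g\in S$. These span $w^\perp$, so $C$ is a point. The case of $y$ is symmetric.

(2) If $\sigma\in G_v$, then $S\sigma=S$, so $\sigma x-x$ is orthogonal to every $g^{-1}y$ with $g\in S$. These vectors span by Lemma 2.3, so $\sigma x=x$. By (1), $G_v$ contains no nontrivial rotation. It is therefore trivial or generated by a reflection. The case of $G_F$ is symmetric.

(3) The elements $g,g',\gamma^{-1}g,\gamma^{-1}g'$ lie in $S$, which gives the inner products. As in Lemma 2.4, both sums are then orthogonal to the independent vectors $gx-g'x$ and $y-\gamma y$. ∎

### 3.2 Bounding the faces

**Lemma 3.3.** *At most four rotations $g\in SO(3)$ satisfy $\langle gx,y\rangle=\langle x,y\rangle$ identically on $C$.*

*Proof.* Call a nonzero $n\in\mathbb C^3$ *isotropic* if $\langle n,n\rangle=0$. If $u\perp n$, then $u\times n$ lies in $n^\perp$ and has square zero. Hence $u\times n=\lambda n$ for a scalar $\lambda$, which we call the eigenvalue of $n$ for $u$. If $u'\perp n$ has eigenvalue $\lambda'$, expanding $u\times(u'\times n)$ gives
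$$\lambda\lambda'=-\langle u,u'\rangle. \tag{2}$$
If $u$ is isotropic, then $u^\perp$ contains just one isotropic line. If $\langle u,u\rangle\neq0$, it contains two, with opposite nonzero eigenvalues.

The form $\langle x,x\rangle\langle y,y\rangle-\langle x,y\rangle^2$ is a quadric in the Segre coordinates $x_iy_j$. It therefore vanishes at some point of the projective curve $C$. At that point, for each rotation $g$ in question, there is an isotropic $n$ orthogonal to both $gx$ and $y$. Indeed, we may take $n=gx\times y$ if this is nonzero, and any isotropic vector of $y^\perp$ otherwise.

Assign to $g$ the pair of isotropic lines $([g^{-1}n],[n])$, which lie in $x^\perp$ and $y^\perp$. At most two pairs can occur. This is immediate if $x$ or $y$ is isotropic. Otherwise, since rotations preserve cross products, (2) says that the two eigenvalues have product $-\langle x,y\rangle$. So the second line determines the first.

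Among five rotations, three would have the same pair. Call them $g_1,g_2,g_3$. The real rotations $\rho_i=g_ig_1^{-1}$ fix $[n]$, so they are three distinct rotations about the real axis $a=\operatorname{Re}n\times\operatorname{Im}n$.

Now return to the whole curve. Since $\langle g_1v,w\rangle=1<|v|\,|w|$, one of $g_1v$ and $w$ lies off this axis. If $g_1v$ does, the differences $\rho_ig_1x-g_1x$ span $a^\perp$. They are orthogonal to $y$, so $[y]$ is constant. If $w$ does, the differences $\rho_i^{-1}y-y$ show in the same way that $[x]$ is constant. Both conclusions contradict Lemma 3.2. ∎

**Definition 3.4.** We say that $x$ is *confined* if it satisfies a nontrivial real homogeneous linear equation on $C$, and likewise for $y$.

**Corollary 3.5.** *If $G\subset SO(3)$, then $p=q\le4$. For any $G$, if $x$ is confined then $p\le4$, and if $y$ is confined then $q\le4$.*

*Proof.* If $G\subset SO(3)$, both stabilizers are trivial, so $p=q=|S|\le4$.

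If $x$ is confined, it is fixed by a real reflection $\sigma$, which need not lie in $G$. Replace each improper $g\in S$ by $g\sigma$. This changes neither $gx$ nor $gv$, so Lemma 3.3 leaves at most four vertices for $F$.

If $y$ is confined, the same argument with $\sigma g$ shows that the faces at $v$ lie in at most four planes. Suppose two of these faces shared a plane. They are not adjacent, so that plane contains four edges at $v$. The other faces on these edges lie in four further planes, which are distinct because any two of the edges span the first plane. This gives five planes, a contradiction. Hence $q\le4$. ∎

**Lemma 3.6.** *If $p=q\le4$, then $G$ is prismatic.*

*Proof.* If $p=q=3$, there are four vertices, so $|G|=4|G_v|\le8$.

If $p=q=4$, regard each face abstractly as a unit square. The resulting closed surface is locally Euclidean, and its universal cover is the square tiling. Every element of $G$ lifts to a symmetry of that tiling, and the fourth power of such a symmetry is a translation. So fourth powers in $G$ commute, and in particular elements of order 3 commute. This excludes the seven nonprismatic groups. ∎

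### 3.3 Groups with improper elements

Two situations are not covered by these results. We show that $G$ preserves a line in each.

**Lemma 3.7.** *If exactly one of $G_v$ and $G_F$ is nontrivial, then $G$ is prismatic.*

*Proof.* By symmetry, let $G_v$ be generated by the reflection in a plane $\Pi$, and let $G_F$ be trivial. Then $x$ is confined, so $p\le4$. By (1) we have $q=2p\geq 6$, so $y$ is not confined.

On $C$ we may take $y$ to be the cross product of two consecutive edge vectors of the moving face. Then $y=y(x)$ is a real quadratic function of $x\in\Pi$, and identities on $C$ become polynomial identities on $\Pi$. The three coordinates of $y$ are linearly independent binary quadratic forms, so they have no common zero. Let $c=\langle x,y(x)\rangle$, a nonzero binary cubic form.

For an edge of $F$, write its ends as $gv,g'v$ with $g,g'$ rotations, and its other face as $\gamma F$. Put
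$$\xi=gx,\qquad \xi'=g'x,\qquad \mu=\xi+\xi'.$$
The *rank* of the edge is the rank of the linear map $\mu:\Pi\to\mathbb R^3$. It is 1 or 2.

*Edges of rank 1.* Here $g'g^{-1}$ has eigenvalue $-1$, so it is a half-turn. It exchanges the ends of the edge and does not fix $F$, so it equals $\gamma$. If $m$ is a unit vector on its axis, then $\xi'=2\langle m,\xi\rangle m-\xi$. Lemma 3.2(3) now gives
$$c=\langle m,\xi\rangle\langle m,y\rangle. \tag{3}$$
The elements $\gamma$ generate $G$, which contains a reflection. Hence some edge has rank 2.

*Edges of rank 2.* Here Lemma 3.2(3) gives $y+\gamma y=\lambda\mu$ for a real linear form $\lambda$, and then
$$4c=\lambda Q,\qquad Q=|\mu|^2. \tag{4}$$
Since $Q$ is positive definite, $c$ determines $\lambda$ and $Q$ up to scalars, independently of the edge. Let $a$ be a unit vector along $y(x_0)$, where $x_0\neq0$ is a real zero of $\lambda$. Then $\gamma a=-a$.

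The image of $1+\gamma$ contains the plane $\mu(\Pi)$, so $\gamma$ is neither a half-turn nor $-1$. Thus $\gamma$ is improper, $\mu(\Pi)=a^\perp$, and $1+\gamma$ acts on $a^\perp$ as a nonzero multiple of a rotation.

It remains to show that $m=\pm a$ for the edges of rank 1. By (3) and (4), $\langle m,y\rangle$ is proportional to $Q$. This determines $\pm m$, so all edges of rank 1 have the same half-turn. No two of them are consecutive, since the half-turn would send their common vertex to both of its neighbours.

At least two edges therefore have rank 2. As $p\le4$, they contain three consecutive vertices, so they do not both lie in $a^\perp$. Choose one that does not. For this edge $\langle a,\xi\rangle=-\langle a,\xi'\rangle$ is not identically zero.

The component of $y$ in $a^\perp$ is $\lambda(1+\gamma)^{-1}\mu$. The component of $\xi-\xi'$ in $a^\perp$ is linear in $x$ and orthogonal to $\mu$. It is therefore a constant multiple of $\mu$ turned through a right angle. The equation $\langle\xi-\xi',y\rangle=0$ thus takes the form
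$$\langle a,\xi\rangle\langle a,y\rangle=\text{const}\cdot\lambda Q.$$
The left side is nonzero, so $\langle a,y\rangle$ is proportional to $Q$. Hence $m=\pm a$, and every generator of $G$ preserves the line $\mathbb Ra$. ∎

**Lemma 3.8.** *Suppose that $G_v$ and $G_F$ are trivial, that $G\not\subset SO(3)$, and that neither $x$ nor $y$ is confined. Then $G$ is prismatic.*

*Proof.* **Step 1: a formula for $y$.** Some face $\gamma F$ adjacent to $F$ has $\gamma$ improper. Changing the base vertex within $F$, we may write the common edge as $\{v,hv\}$. Choose a unit vector $a$ with $\gamma a=-a$.

By Lemma 3.2(3), $\langle x+hx,a\rangle=0$ on $C$. Since $x$ is not confined, $ha=-a$. If $h$ were a half-turn, it would preserve the edge and so equal $\gamma$. Thus $h$ is improper too. By Lemma 2.4, neither $h$ nor $\gamma$ is $-1$.

Take $a$ to be vertical, and write $x=(x_H,x_3)$ and $y=(y_H,y_3)$. Put $N=\langle x_H,x_H\rangle$, and let $R_\alpha$ denote rotation through $\alpha$ about $a$. On the horizontal plane $h$ and $\gamma$ act as $R_s$ and $R_t$, with $-\pi<s,t<\pi$.

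The parallelism in Lemma 3.2(3) gives $y_H=\rho R_{(s-t)/2}\,x_H$ for a scalar function $\rho$. The equation $\langle x-hx,y\rangle=0$ then reads
$$x_3y_3=-\rho N\sin\tfrac s2\,\sin\tfrac t2 .$$
Neither $x_3$ nor $y_3$ vanishes identically, so both sines are nonzero. On a dense subset of $C$ we may therefore normalize so that
$$x=(x_H,1),\qquad y=(\kappa R_\theta x_H,\;N),\qquad \langle x,y\rangle=kN. \tag{5}$$
Here $\kappa>0$ and $\theta$ are real constants. The constant $k=1+\kappa\cos\theta$ is nonzero because $\langle v,w\rangle\ne0$.

**Step 2: one cubic for each remaining vertex.** Let $D$ be the subgroup of elements of $G$ of the form $\pm R_\alpha$. Take $g\in S\setminus D$ and write $g=\varepsilon\tilde g$, with $\varepsilon=\pm1$ and $\tilde g$ a rotation.

Suppose $\tilde ga=-a$. Then $\tilde g$ acts on the horizontal plane as a reflection. By (5), $\langle gx-x,y\rangle$ is the sum of a nonzero trace-free quadratic form in $x_H$ and a multiple of $N$. This nonzero real form vanishes at $v_H$, and $v_H\neq0$ because $v+hv\ne0$. So it splits into real linear factors, and $x$ is confined, a contradiction.

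Hence $g$ does not preserve the line $\mathbb Ra$. In Euler angles, $\tilde g=R_\psi T_\eta R_{-\chi}$ with $0<\eta<\pi$, where
$$T_\eta(X,Y,Z)=(X\cos\eta+Z\sin\eta,\ Y,\ Z\cos\eta-X\sin\eta).$$
Put $(X,Y)=R_{-\chi}x_H$, so that $N=X^2+Y^2$. Also put $\varphi=\theta+\chi-\psi$ and $\tau=\tan(\eta/2)>0$. Then
$$T_\eta(X,Y,1)=\bigl(X+(1-\tau X)\sin\eta,\ Y,\ \cos\eta-X\sin\eta\bigr),\qquad R_{-\psi}\,y=\bigl(\kappa R_\varphi(X,Y),\,N\bigr).$$
Taking the inner product, we find that $\langle gx-x,y\rangle=\varepsilon\sin\eta\cdot E_g$, where
$$E_g=(b-X)N+(1-\tau X)L, \tag{6}$$
$$L=\kappa(X\cos\varphi-Y\sin\varphi),\qquad b=\frac{\kappa\cos\varphi+\cos\eta-\varepsilon k}{\sin\eta}.$$
Regard $X$ and $L$ as linear forms in $x_H$, of norms $1$ and $\kappa$. The data $(X,L,\tau,b)$ determine $\chi,\psi,\eta$, and also $\varepsilon$ because $k\neq0$. So they determine $g$.

**Step 3: $S\setminus D$ has at most one element.** Suppose it is nonempty. Let $\Phi$ be the polynomial, irreducible over $\mathbb R$, that vanishes on the curve traced by $x_H$. It divides every $E_g$, and it has degree 2 or 3 because $x$ is not confined.

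Suppose $\deg\Phi=3$. Then any two cubics (6) are proportional, say $E_{g'}=\delta E_g$. The cubic terms give $X'=\delta X$, so $\delta=\pm1$. The linear terms give $L'=\delta L$. Since $XL$ is not a multiple of $N$, the quadratic terms taken modulo $N$ give $\tau'=\delta\tau$. Hence $\delta=1$, then $b'=b$, and so $g'=g$.

Suppose $\deg\Phi=2$. Then $E_g$ has a real linear factor, which must be $X-X_0$ because the leading form is $-XN$. Substituting $X=X_0$ in (6) gives $X_0=b$ and $(1-\tau b)L(b,Y)\equiv0$. There are two possibilities.

- If $\tau b=1$, then $E_g=(b-X)(N+\tau L)$. By (5), $N+\tau L=0$ is a real linear equation in $y$. So $y$ is confined, a contradiction.
- Otherwise $b=0$ and $L=\nu X$ with $\nu=\pm\kappa$, so $E_g=-X(N+\nu\tau X-\nu)$. Now $\Phi$ determines $\nu$ and the form $\tau X$. It therefore determines $(X,L,\tau,b)$, and hence $g$.

**Step 4: $S\setminus D$ is empty.** Otherwise it consists of one element $g$. The neighbours of $gv$ in $F$ are $d_1v$ and $d_2v$ for distinct $d_1,d_2\in D$. Put $u_i=d_i^{-1}g\notin D$, and let $\gamma_iF$ be the other face on the edge $\{d_iv,gv\}$.

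The map $\gamma_i^{-1}$ carries this edge to an edge of $F$, so $\gamma_i^{-1}d_i$ and $\gamma_i^{-1}g$ lie in $S$. They are not both in $D$, since $u_i\notin D$. The second is not $g$, since $\gamma_i\ne1$. Thus the first is $g$ and the second is some $d_j$, which gives $u_i=u_j^{-1}$.

It follows that either $u_1^2=u_2^2=1$ or $u_2=u_1^{-1}$. In both cases $u_1$ conjugates $d=u_1u_2^{-1}=d_1^{-1}d_2$ to $d^{\pm1}$. Now $d\ne1$, and $d\neq-1$ because $F$ has no antipodal vertices. So $\det(d)\,d$ is a nontrivial rotation about $a$, and $u_1$ preserves its axis. Then $g$ preserves $\mathbb Ra$, contradicting Step 2.

Thus $S\subset D$. Since $S$ generates $G$, the group is prismatic. ∎

*Proof of Theorem 3.1.* Suppose that $C$ exists. By Lemma 3.2, each stabilizer has order 1 or 2.

- If exactly one is nontrivial, Lemma 3.7 applies.
- If both are nontrivial, then $x$ is confined. So $p=q\le4$ by (1) and Corollary 3.5, and Lemma 3.6 applies.
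- If both are trivial, then $p=q$. Either Corollary 3.5 gives $p=q\le4$ and Lemma 3.6 applies, or the hypotheses of Lemma 3.8 hold.

In every case $G$ is prismatic. ∎

## 4. Prismatic symmetry

### 4.1 The two families

A *disphenoid* is a tetrahedron with four congruent faces. We describe the stephanoids as images of the square grid.

**Definition 4.1.** Let $0<s<t<\pi$ be rational multiples of $\pi$, and let $r,H>0$. Send $(i,j)\in\mathbb Z^2$ to the point with cylindrical coordinates
$$\text{radius } r,\qquad \text{angle } is+jt,\qquad \text{height } (-1)^{i+j}H .$$
The *stephanoid* $\mathcal C(s,t)$ has as its vertices, edges and faces the images of the vertices, edges and unit squares of the grid.

This is a noble polyhedron. The diagonals of each face are horizontal chords whose ends have the same angle sum. They are therefore parallel, and the face is planar. A vertex at angle $\alpha$ has four distinct neighbours, at angles $\alpha\pm s$ and $\alpha\pm t$, and its four faces form a cycle. Two adjacent faces together contain three points of one horizontal circle, so they are not coplanar. The translations of the grid act by isometries, transitively on vertices and on faces.

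These are the stephanoids of [3, 6]. To see this, let $n$ be the order of the subgroup of $\mathbb R/2\pi\mathbb Z$ generated by $s+t$ and $t-s$. This subgroup contains $2s$.

- If it contains $s$, write $s=2\pi l/n$ and $s+t=2\pi k/n$. The condition $0<s<t<\pi$ becomes $l>0$ and $2k-n<2l<k<n$. We obtain the prismatic stephanoid $\operatorname{PC}(n,k,l)$ of [6].
- Otherwise $s=\pi l/n$ with $l$ odd, and $s+t=2\pi k/n$. The condition becomes $l>0$ and $2k-n<l<k<n$. We obtain the antiprismatic stephanoid $\operatorname{AC}(n,k,l)$.

### 4.2 Completeness

*Proof of Theorem 1.1.* Take a line preserved by $G$ as the vertical axis. The vertices have a common absolute height and are not coplanar. They therefore lie on two horizontal circles of equal radius, at heights $\pm H\ne0$. No face is horizontal, for otherwise all would be, and adjacent faces would be coplanar. So a face has at most two vertices on each circle, and $p\le4$.

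*Every horizontal edge is a diameter of its circle.* In the notation of Lemma 2.4, $v+v'$ has nonzero height, and hence so does $w+w'$. The heights of $w$ and $w'$ agree up to sign, so they are equal. Thus $v-v'$ and $w-w'$ are both horizontal, and $v+v'$ is vertical, as claimed.

*Triangular faces.* Each face has exactly one horizontal edge. Each vertex lies on a horizontal edge by transitivity, and on only one because such an edge is a diameter. So the number of faces and the number of vertices both equal twice the number of horizontal edges. Hence $q=p=3$, and $\mathcal P$ is a disphenoid.

*Quadrilateral faces.* If one edge of a face were horizontal, the opposite edge would be too. Both would meet the axis, so the face plane would contain the origin. By Lemma 2.3 this is impossible, so every edge joins the two circles.

The diagonals of a face are then horizontal, and therefore parallel. So if a vertex at angle $\alpha$ has neighbours in the face at angles $\alpha+s$ and $\alpha+t$, the fourth vertex is at angle $\alpha+s+t$. Since the four vertices are distinct, $s\not\equiv\pm t\pmod{2\pi}$.

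Call the difference of the angles of the ends of an edge, taken up to sign, its *twist*. Symmetries preserve twists. By face transitivity, every corner of every face is formed by an edge of twist $\pm s$ and an edge of twist $\pm t$.

The vertex figure at a vertex of angle $\alpha$ is therefore a cycle in the complete bipartite graph with parts $\{\alpha\pm s\}$ and $\{\alpha\pm t\}$. Such a cycle exists only if both parts have two elements, and it is then the whole graph. So we may choose signs and names with $0<s<t<\pi$, and all four corners occur at every vertex.

Each corner determines its face, and $\mathcal P$ is connected. Hence $\mathcal P$ is the image of the grid under the map of Definition 4.1. Since $\mathcal P$ is finite, $s$ and $t$ are rational multiples of $\pi$. Thus $\mathcal P=\mathcal C(s,t)$. ∎

## 5. Enumeration

### 5.1 Results

Fix one copy of each of the seven nonprismatic groups. In standard coordinates their matrices have entries in $\mathbb Q(\sqrt5)$.

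*Proof of Theorem 1.2.* After an isometry, $G$ is one of these seven groups. Write $F=(g_1v,\dots,g_pv)$ with the $g_i$ distinct elements of $S$. There are finitely many choices for $G$, for $S$ and for this sequence. Given them, the point $[v]$ determines $\mathcal P$ up to similarity, since the faces are the images of $F$ under $G$. By Theorem 3.1, $[v]$ comes from an isolated point of the algebraic set $Z_S$, and there are only finitely many such points. ∎

The same description bounds the complexity of the coordinates.

**Corollary 5.1.** *For each nonprismatic $G$ and each $S\subset G$, at most six points of $Z_S$ arise from noble polyhedra with these data. Every noble polyhedron with nonprismatic symmetry is similar to one whose coordinates lie in a field of degree at most 6 over $\mathbb Q(\sqrt5)$.*

*Proof.* The set $Z_S$ is a linear section of the Segre variety $\mathbb{CP}^2\times\mathbb{CP}^2\subset\mathbb{CP}^8$, which has degree 6. By the refined Bézout theorem [2, Example 12.3.1], the degrees of the irreducible components of an intersection of projective varieties sum to at most the product of the degrees of those varieties. So $Z_S$ has at most six isolated points. It is defined over $\mathbb Q(\sqrt5)$, so these points are algebraic and are permuted by the Galois group over that field. Theorem 3.1 now gives both statements. ∎

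This accounts for the minimal polynomials of degree 12 over $\mathbb Q$ that appear in the tables of [6].

### 5.2 The exact count

Theorem 1.1 replaces the prismatic case analysis of [6]. Theorem 3.1 replaces the part of Hill's computer search that excludes continuous families, namely the tests of generic orbits and of whole critical curves. Neither proof needs orbit types, volume configurations or resultants.

To obtain the exact number, one must still list the isolated real points of the sets $Z_S$, test the resulting face cycles against Definition 2.1, and remove similar copies. This is a finite computation, which we have not carried out. The value 146 is due to Hill, and is not independently established here.
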